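\documentclass[a4paper,10pt]{article}
\usepackage[margin=2.4cm]{geometry}
\usepackage{amsthm,amsmath,amssymb}

\def\e{\varepsilon}
\def\l{\lambda}
\def\L{\Lambda}
\def\d{\delta}
\def\p{\partial}
\def\om{\omega}
\def\Om{\Omega}
\def\iu{\mathrm{i}}
\def\RR{\mathbb{R}}
\def\CC{\mathbb{C}}
\def\Op{\mathcal{H}}
\def\cL{\mathcal{L}}
\def\cE{\mathcal{E}}
\def\cF{\mathcal{F}}
\def\cG{\mathcal{G}}
\def\cB{\mathcal{B}}
\def\cN{\mathcal{N}}
\def\fH{\mathfrak{H}}
\def\fM{\mathfrak{M}}
\def\Dom{\mathfrak{D}}
\def\rM{\mathrm{M}}
\def\rT{\mathrm{T}}
\def\rJ{\mathrm{J}}
\newcommand{\la}[1]{\langle #1\rangle}
\DeclareMathOperator{\RE}{Re}
\DeclareMathOperator{\IM}{Im}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\tr}{tr}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]

\begin{document}

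\title{Eigenvalues emerging from thresholds in essential spectra under non-Hermitian perturbations: the optimal localization condition}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An isolated $n$-multiple eigenvalue $\L$ of a lower-semibounded self-adjoint operator $\Op'$ is a threshold in the essential spectrum of
\begin{equation*}
\Op=\Op'-\frac{\p^2\ }{\p t^2},\qquad t\in\RR.
\end{equation*}
Borisov, Zezyulin and Znojil showed that a small exponentially localized non-symmetric perturbation creates at most $2n$ eigenvalues near $\L$, and at most $n$ if $\L$ is the bottom of the spectrum. We determine how much localization this needs. The bound holds as soon as the perturbation has $n$ finite moments in $t$, and it holds for algebraic multiplicities, including those of embedded eigenvalues. Asymptotic expansions of the eigenvalues also need only finitely many moments. The condition is optimal. For each connected waveguide, each $n$-multiple eigenvalue of $\Op'$ below its essential spectrum and each non-increasing function $h>0$, the bound holds for all complex potentials dominated by a small multiple of $h(|t|)$ if and only if $\int_0^\infty t^nh(t)\,dt<\infty$. Otherwise arbitrarily small potentials create infinitely many eigenvalues near $\L$. For abstract perturbations, the exponential weight can be replaced by $(1+|t|)^s$ if and only if $s>2n+1$.
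\end{abstract}

\section{Introduction}

\paragraph{Physical context and motivation.} A weak defect with gain and loss can trap a wave in a waveguide at a frequency close to the cut-off of a transversal mode. For higher modes, the trapped states are non-Hermitian analogues of bound states in the continuum \cite{BZZ}, \cite{BZ23}. One expects their number to be controlled by the number of modes sharing the cut-off. We ask how long a tail the defect may have before this fails.

\paragraph{Mathematical context.} Simon \cite{Si} showed that a small real potential on the line with two finite moments creates at most one eigenvalue. The assumption was reduced to one moment in \cite{BGS}, \cite{Kl}. For complex potentials, Behrndt, Holzmann, Siegl and Weber \cite{BHSW} recently found conditions for the existence, uniqueness and absence of a weakly coupled eigenvalue. On the line they assume $V\in L_1$, $\int V\neq0$ and $\iint|V(t)||t-s|^2|V(s)|\,dt\,ds<\infty$. All these works concern a simple threshold at the bottom of the spectrum.

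Abstract non-symmetric localized perturbations on the line and in cylinders were studied by Gadyl'shin \cite{Ga1}, \cite{Ga2}. The work closest to ours is by Borisov, Zezyulin and Znojil \cite{BZZ}. They consider a cylinder $\Om=\om\times\RR$, a threshold of any multiplicity $n$, and perturbations acting from $W_2^2(\Om,e^{-\vartheta|t|}dx)$ into $L_2(\Om,e^{\vartheta|t|}dx)$. They construct two meromorphic continuations of the resolvent near an internal threshold and one near the bottom. They show that each continuation has $n$ poles, find the leading terms of these poles, and give conditions under which a pole is an eigenvalue. The exponential weight is what makes the continuations exist.

Without such continuations, even the finiteness of the number of eigenvalues is not clear. Pavlov \cite{Pa} found complex potentials of order $\exp(-|t|^\beta)$, $\beta<\frac12$, whose eigenvalues accumulate at an interior point of the essential spectrum. For slowly decaying examples see \cite{Bo}, \cite{Cu}. Accordingly, the bounds on the number of eigenvalues in \cite{FLS}, \cite{BFV} assume a decay faster than any power.

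\paragraph{Model and results.} We let $\Op'$ be an abstract self-adjoint operator and we measure the perturbation by its moments. We prove that the bound of \cite{BZZ} holds under smallness of the $n$-th moment, and that this condition cannot be relaxed. Thus the required decay grows with the multiplicity of the threshold. We also find the asymptotics of the eigenvalues: one moment gives the leading term, and $N$ moments give $N$ terms.

\paragraph{Applications to specific models.} For small potentials of order $|t|^{-\alpha}$, the exact condition is $\alpha>n+1$. It reads $\alpha>2$ in a planar strip and $\alpha>3$ at the double thresholds of a circular waveguide. In a three-dimensional condensate with an isotropic parabolic trap in two directions, no power serves all thresholds.

\paragraph{Organization of the paper.} The theorems are stated in Section~\ref{s2} and illustrated in Section~\ref{s3}. Section~\ref{s4} relates the eigenvalues to the zeroes of a determinant, and Section~\ref{s5} counts and locates these zeroes. Optimality is proved in Section~\ref{s6}.

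\section{Problem and results}\label{s2}

\subsection{Problem}

Let $\Op'$ be a lower-semibounded self-adjoint operator in a separable Hilbert space $\fH$. The operator $\Op=\Op'-\p_t^2$ is self-adjoint in $L_2:=L_2(\RR;\fH)$ on $\Dom(\Op)=W_2^2(\RR;\fH)\cap L_2(\RR;\Dom(\Op'))$. In the model of \cite{BZZ} one has $\fH=L_2(\om)$, $\om\subseteq\RR^{d-1}$, $x=(x',t)\in\Om=\om\times\RR$, and
\begin{equation}\label{ell}
\Op'=-\sum_{i,j=1}^{d-1}\p_iA_{ij}\p_j+\iu\sum_{j=1}^{d-1}(A_j\p_j+\p_jA_j)+A_0
\end{equation}
is an elliptic operator with real $A_{ij},A_j\in C^1$, $A_0\in C$ and the Dirichlet or Robin condition.

We fix an isolated eigenvalue $\L$ of $\Op'$ of finite multiplicity $n$, with orthonormal eigenvectors $\psi_1,\ldots,\psi_n$. It may lie in a gap of the essential spectrum of $\Op'$. Let $P_-$, $P$, $P_+$ be the spectral projectors of $\Op'$ for $(-\infty,\L)$, $\{\L\}$, $(\L,+\infty)$. We identify $\Ran P$ with $\CC^n$. We fix $\d\in(0,1]$ with $2\d^2\leqslant\dist(\L,\sigma(\Op')\setminus\{\L\})$ and write the spectral parameter as $\l=\L-k^2$.

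If $\L=\inf\sigma(\Op')$, we let $\tau=0$. Otherwise the threshold is internal and $\tau\in\{-1,+1\}$. We denote
\begin{gather*}
S_0:=\{k:\RE k>0\},\qquad S_{\pm1}:=\{k:\RE k>0,\ \pm\IM k<0\},\\
Q_\tau:=S_\tau\cap\{|k|<\d\},\qquad \widehat Q_\tau:=\overline{S_\tau}\cap\{|k|<\d\}.
\end{gather*}
The sets $\widehat Q_{\pm1}$ parametrize the half-discs $\{|\l-\L|<\d^2,\ \pm\IM\l\geqslant0\}$. The set $\widehat Q_0$ covers the whole disc.

Let $\la t:=1+t^2/4$ for $|t|\leqslant2$ and $\la t:=|t|$ otherwise. This is a $1$-Lipschitz function with a bounded second derivative, and $\la t\geqslant\max\{1,|t|\}$. Let $\|\cdot\|_{(l)}$ be the norm in $L_2((l,l+1);\fH)$. For integer $j\geqslant0$ we define Banach spaces $X_j$, $Y_j$ of $\fH$-valued functions by the norms
\begin{equation*}
\|u\|_{X_j}:=\sup_{l\in\mathbb Z}\,\la l^{-j}\big(\|u\|_{(l)}+\|u''\|_{(l)}+\|\Op'u\|_{(l)}\big),\qquad
\|f\|_{Y_j}:=\sum_{l\in\mathbb Z}\la l^{j}\|f\|_{(l)}.
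\end{equation*}
Then $\Dom(\Op)\subset X_0\subset X_1\subset\ldots$ and $L_2\supset Y_0\supset Y_1\supset\ldots$. We say that a linear operator $\cL:X_N\to Y_0$ \emph{has $N$ moments}, and write $\cL\in\fM_N$, if
\begin{equation*}
\|\cL\|_N:=\max_{i+j\leqslant N}\|\cL\|_{X_i\to Y_j}<\infty.
\end{equation*}
No symmetry, locality or compactness is assumed. The operator $\Op+\cL$ is considered on $\Dom(\Op)$. By the \emph{multiplicity} of a point $\l$, real or not, we mean the algebraic one,
$m_\cL(\l):=\dim\bigcup_j\ker(\Op+\cL-\l)^j$. The quantity we study is
\begin{equation*}
\cN_\tau(\cL):=\sum_{k\in\widehat Q_\tau}m_\cL(\L-k^2).
\end{equation*}

\subsection{Main results}

\begin{theorem}\label{th1}
There exists $c>0$, depending only on $\Op'$, $\L$ and $\d$, such that $\cN_\tau(\cL)\leqslant n$ whenever $\|\cL\|_n\leqslant c$. In particular, the total multiplicity of the eigenvalues of $\Op+\cL$ in the disc $|\l-\L|<\d^2$ is at most $2n$, and at most $n$ if $\L$ is the bottom of the spectrum.
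\end{theorem}

Next we consider $\Op_\e:=\Op+\e\cL(\e)$, $\e\to+0$, where $\cL_1\in\fM_1$ and $\|\cL(\e)-\cL_1\|_1=O(\e)$. As in \cite{BZZ}, let $\rM_1$ be the matrix with entries
\begin{equation*}
M_1^{ij}:=-\frac12\int_\RR(\cL_1\psi_j,\psi_i)_\fH\,dt.
\end{equation*}
We denote its different eigenvalues by $\mu_i$, their algebraic multiplicities by $q_i$, and the sizes of their largest Jordan blocks by $\nu_i$. With the principal branch of the root we let
\begin{equation*}
K(k):=-\iu\tau(\l-\Op')^{1/2}\ \text{ on }\Ran P_-,\qquad K(k):=(\Op'-\l)^{1/2}\ \text{ on }\Ran P_+.
\end{equation*}
Let $\cG^0_\tau$ be the convolution with $-\frac12|t|P+(2K(0))^{-1}e^{-K(0)|t|}(I-P)$. For $\cL_1,\cL_2\in\fM_2$ the second matrix $\rM_{2,\tau}$ of \cite{BZZ} is well-defined:
\begin{equation*}
M_{2,\tau}^{ij}:=\frac12\int_\RR\big((\cL_2-\cL_1\cG_\tau^0\cL_1)\psi_j,\psi_i\big)_\fH\,dt.
\end{equation*}

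\begin{theorem}\label{th2}
The following holds for all sufficiently small $\e$.

\textup{(i)} If $k\in\widehat Q_\tau$ and $\L-k^2$ is an eigenvalue of $\Op_\e$, then $k=\e\mu_i+O(\e^{1+1/\nu_i})$ for some $\mu_i\in\overline{S_\tau}$.

\textup{(ii)} The points $k$ associated with $\mu_i$ contribute exactly $q_i$ to $\cN_\tau(\e\cL(\e))$ if $\mu_i\in S_\tau$. They contribute at most $q_i$ if $\mu_i\in\p S_\tau$ and $\|\cL(\e)\|_{q_i}=O(1)$.

\textup{(iii)} Let $\cL_1,\ldots,\cL_N\in\fM_N$ and $\|\cL(\e)-\sum_{j=1}^N\e^{j-1}\cL_j\|_1=O(\e^N)$. Let $\Delta_\tau(z,\e)$ be the polynomial (\ref{Delta}), which satisfies $\Delta_\tau(z,0)=\det(z-\rM_1)$. There is a constant $C$ such that for each $k$ in \textup{(i)} the point $k/\e$ belongs to
\begin{equation*}
\big\{z:\ |z|<\|\rM_1\|+1,\ |\Delta_\tau(z,\e)|<C\e^N\big\}.
\end{equation*}
Each connected component of this set with closure in $S_\tau$ contains as many such points $k/\e$ as roots of $\Delta_\tau(\cdot,\e)$, both counted with multiplicities. For $N=2$ one can take $\Delta_\tau=\det(z-\rM_1+\e\rM_{2,\tau})$.
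\end{theorem}

The remaining theorems show that Theorem~\ref{th1} is optimal. The first of them uses the following assumption.
\begin{itemize}
\item[(A)] $\fH=L_2(\om)$ for an open set $\om\subseteq\RR^{d-1}$, the set $\sigma(\Op')\cap(-\infty,\L)$ is finite, and each non-zero function in $\Ran P$ is continuous in $\om$ and has a nowhere dense set of zeroes.
\end{itemize}
By elliptic regularity and unique continuation \cite[Sect.~17.2]{Ho}, (A) holds for every operator (\ref{ell}) on a connected $\om$ and every eigenvalue below its essential spectrum.

\begin{theorem}\label{th3}
Assume \textup{(A)} and let $h:[0,\infty)\to(0,\infty)$ be non-increasing.

\textup{(i)} If $\int_0^\infty t^nh(t)\,dt<\infty$, there exists $\eta>0$ such that $\cN_\tau(V)\leqslant n$ for all complex potentials with $|V(x',t)|\leqslant\eta h(|t|)$.

\textup{(ii)} If $\int_0^\infty t^nh(t)\,dt=\infty$, then for each $\eta>0$ there exists a potential with $|V(x',t)|\leqslant\eta h(|t|)$ such that $\Op+V$ has an infinite sequence of non-real eigenvalues converging to a point in $(\L,\L+\eta)$.
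\end{theorem}

\begin{theorem}\label{th4}
For arbitrary $\Op'$ and $\L$ there exist an $n\times n$ matrix function $\Theta$ with $\int_\RR\la t^{2n+1}\|\Theta(t)\|^2dt<\infty$ and sequences $\e_j\to+0$, $\xi_j\to+0$ with the following property. If $(\cL u)(t):=-2\Theta(t)Pu(0)$, then each operator $\Op+\e_j\cL$ has an infinite sequence of non-real eigenvalues converging to $\L+\xi_j^2$.
\end{theorem}

\subsection{Discussion of the results}

The perturbations of \cite{BZZ} have moments of all orders, see Section~\ref{s31}, so Theorems~\ref{th1},~\ref{th2} apply to them. Even in that class they add the control of root subspaces of embedded eigenvalues, including $\l=\L$, and expansions of arbitrary order. If $\mu_i$ is simple and $z(\e)$ is the root of $\Delta_\tau$ converging to it, Theorem~\ref{th2} gives $k=\e z(\e)+O(\e^{N+1})$. If the distance from $z(\e)$ to $\p S_\tau$ exceeds a large multiple of $\e^N$, the eigenvalue exists precisely when $z(\e)\in S_\tau$. We say nothing about resonances, since under our assumptions the resolvent need not have a continuation.

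The number $n$ of moments has a simple origin. The eigenvalues are zeroes of an $n\times n$ determinant $D(k)=\det(k-\rM(k))$, which is defined only for $k\in\widehat Q_\tau$. Each moment gives one bounded derivative of $\rM$. Rouch\'e's theorem cannot be used near $\p S_\tau$, but $n$ moments make $D^{(n)}$ close to $n!$, and this limits the number of zeroes. Conversely, a Jordan block of size $n$ produces a zero of order $n$ on $\p S_\tau$, that is, a spectral singularity. A remote tail with $n$-th moment of order one can then add one more zero, and this step can be repeated.

The reduction to a determinant follows \cite{Si}, \cite{Ga1}, \cite{BZZ}, and our splitting of the resolvent is a smoothed version of that in \cite{BGS}, \cite{Kl}. The counting lemma extends a theorem of Ozaki \cite{Oz} to boundary zeroes. Creating eigenvalues by remote pieces of a potential is an idea found in \cite{Bo} and \cite{BZ20}.

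The potential in Theorem~\ref{th3}(ii) depends on $\eta$, while the perturbation in Theorem~\ref{th4} is fixed but non-local. We have not constructed one potential $V$ that serves a whole sequence of couplings $\e_j\to0$.

\section{Examples}\label{s3}

\subsection{Perturbation}\label{s31}

For a potential on $\Om$ the definitions give
\begin{equation}\label{pot}
\|V\|_N\leqslant\sum_{l\in\mathbb Z}\la l^N\|V\|_{L_\infty(\om\times(l,l+1))}.
\end{equation}
Let $\Dom(\Op)\subseteq W_2^2(\Om)$, as in \cite{BZZ}. By the closed graph theorem and a cut-off in $t$, the norm of $u$ in $W_2^2(\om\times(l,l+1))$ is at most $C\la l^j\|u\|_{X_j}$. Hence a second order differential operator has $N$ moments if the sum in (\ref{pot}) is finite for each of its coefficients.

Now let $\cL$ be bounded from $W_2^2(\Om,\rho^{-1}dx)$ into $L_2(\Om,\rho\,dx)$, where $\rho=\rho(|t|)$ is non-decreasing and $\int^\infty t^{2N}\rho^{-1}dt<\infty$. Then $X_N\subset W_2^2(\Om,\rho^{-1}dx)$, and $L_2(\Om,\rho\,dx)\subset Y_N$ by the Cauchy--Schwarz inequality. So $\cL\in\fM_N$. For $\rho=e^{\vartheta|t|}$ this holds with every $N$. For $\rho=\la t^s$, Theorem~\ref{th1} applies if $s>2n+1$. By Theorem~\ref{th4}, its conclusion fails if $s\leqslant2n+1$.

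\subsection{Critical decay for particular models}

By Theorem~\ref{th3}, the majorant $h=\la t^{-n-1}\ln^{-\beta}(2+t)$ ensures the bound if and only if $\beta>1$. For the Dirichlet strip $n=1$. For the circular waveguide $n=2$ at all thresholds with non-zero angular momentum. For $\Op'=-\Delta+|x'|^2$ on $\RR^2$, the eigenvalue $\L=2n$ has multiplicity $n$, so all the critical exponents $2,3,4,\ldots$ occur in one model.

\subsection{Possible numbers of emerging eigenvalues}

Let the threshold be internal. Let $n_+$, $n_-$, $n_0$ be the total multiplicities of the eigenvalues in the disc $|\l-\L|<\d^2$ lying above, below and on the real axis. Theorem~\ref{th1} states that $n_0+\max\{n_+,n_-\}\leqslant n$. We show that there is no other restriction, by adapting the examples in \cite[Sect.~3.3]{BZZ}.

Given such a triple, let $r:=\min\{n_+,n_-\}$ and take different numbers $\mu_1,\ldots,\mu_n$ as follows. The first $r+n_0$ are positive, the next $|n_+-n_-|$ lie in $S_\tau$ with $\tau=\operatorname{sgn}(n_+-n_-)$, and the rest are negative. Take a unit vector $e\in\Ran P_-$ and a bounded function $\varphi\geqslant0$ with $\int\varphi=1$, supported in a short interval. Let
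\begin{equation*}
\cL u:=\varphi(t)\Big(-2\sum_{j=1}^n\mu_j(u,\psi_j)\psi_j+\iu\sum_{j=1}^r\big((u,\psi_j)e+(u,e)\psi_j\big)\Big).
\end{equation*}
Then $\rM_1=\operatorname{diag}(\mu_j)$. With $\varkappa:=(\L-\Op')^{1/2}$ on $\Ran P_-$, for $j\leqslant r$ we have
\begin{equation*}
\tau\IM M^{jj}_{2,\tau}=\frac14\iint\varphi(t)\varphi(s)\big(\varkappa^{-1}\cos(\varkappa(t-s))e,e\big)\,dt\,ds>0.
\end{equation*}
Hence $k=\e\mu_j-\e^2M_{2,\tau}^{jj}+O(\e^3)$ lies in $S_\tau$ for both $\tau$, and by Theorem~\ref{th2} each $j\leqslant r$ gives one eigenvalue of $\Op+\e\cL$ in each half-plane. For $r<j\leqslant r+n_0$, the operator $-\p_t^2+\L-2\e\mu_j\varphi$ splits off and has a real eigenvalue with $k\sim\e\mu_j$. Theorem~\ref{th2}(i),(ii) provides the remaining $|n_+-n_-|$ eigenvalues and excludes any others.

\section{Reduction to a determinant}\label{s4}

\subsection{Auxiliary lemmata}

For $k\in\widehat Q_\tau$ and $a\in\CC^n$ we let
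\begin{equation*}
(\cE a)(t):=e^{-k\la t}a,\qquad \cF f:=\int_\RR e^{-k\la s}Pf(s)\,ds,\qquad (\cG f)(t):=\int_\RR\Gamma(t,s)f(s)\,ds,
\end{equation*}
\begin{equation}\label{Gam}
\Gamma(t,s):=\frac12\int_{|t-s|}^{\la t+\la s}e^{-kr}dr\;P+(2K(k))^{-1}e^{-K(k)|t-s|}(I-P).
\end{equation}
For $k\in Q_\tau$ we have $\l\notin\sigma(\Op)$ and
\begin{equation}\label{res}
(\Op-\l)^{-1}=\cG+\frac1{2k}\cE\cF.
\end{equation}
The operators $\cE:\CC^n\to\Dom(\Op)$, $\cF:L_2\to\CC^n$, $\cG:L_2\to\Dom(\Op)$ are holomorphic in $Q_\tau$. A superscript $(j)$ denotes a derivative in $k$.

\begin{lemma}\label{lm1}
For $k\in\widehat Q_\tau$ and $j\geqslant0$,
\begin{equation}\label{ker}
\|\Gamma^{(j)}(t,s)\|\leqslant C_j\min\{\la t,\la s,|k|^{-1}\}\,(\la t+\la s)^j.
\end{equation}
The following operators are bounded uniformly in $k\in\widehat Q_\tau$:
\begin{equation*}
\cE^{(j)}:\CC^n\to X_j,\quad \cF^{(j)}:Y_j\to\CC^n,\quad \cG:Y_0\to X_1,\quad \cG:Y_1\to X_0,\quad \cG^{(j+1)}:Y_{j+1}\to X_{j+1}.
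\end{equation*}
Moreover, $\|\cG f\|_{X_1}+|\cF f|\leqslant C|\IM\l|^{-1/2}\|f\|_{L_2}$.
\end{lemma}

\begin{proof}
Since $|\la t-\la s|\leqslant|t-s|$, the interval of integration in (\ref{Gam}) has length at most $2\min\{\la t,\la s\}$. Integration by parts gives $|\int_a^br^je^{-kr}dr|\leqslant2b^j/|k|$ for $0\leqslant a\leqslant b$. This proves (\ref{ker}) for the first term of $\Gamma$. By the spectral theorem, the $j$-th derivative of the second term is $O(\la{t-s}^j)$ on $\Ran P_-$ and $O(e^{-c|t-s|})$ on $\Ran P_+$. So (\ref{ker}) holds. Since $\RE k\geqslant c|\IM\l|$ and $\RE K(k)\geqslant c|\IM\l|$, we also have
\begin{equation}\label{ker2}
\|\Gamma(t,s)\|\leqslant C\la te^{-c|\IM\l||t-s|}.
\end{equation}

The statements on $\cE$ and $\cF$ are immediate. The operator $P_+\cG:L_2\to\Dom(\Op)$ is holomorphic in a neighbourhood of $\{|k|\leqslant\d\}$, so it satisfies all the bounds. Let $u:=(P_-+P)\cG f$. The required pointwise bounds for $u$ and $u^{(j)}$ follow from (\ref{ker}), whose right hand side is at most $C\la t^j\la s^j$ for $j\geqslant1$. For the last statement we use (\ref{ker2}) and the Cauchy--Schwarz inequality instead. These bounds carry over to $\Op'u$ and $u''$, because $\Op'$ is bounded on $\Ran(P_-+P)$ and
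\begin{equation*}
u''=(\Op'-\l)u-(P_-+P)f+\tfrac12\big(\la t''+k(1-\la t'^{\,2})\big)e^{-k\la t}\cF f,
\end{equation*}
where the last term vanishes for $|t|>2$.
\end{proof}

For small $\|\cL\|_1$, the norm of $\cG\cL$ is at most $\frac12$ both in $X_0$ and in $X_1$. We define $\cB:=(I+\cG\cL)^{-1}$ and
\begin{equation}\label{M}
\rM(k):=-\frac12\cF\cL\cB\cE=\frac12\sum_{r=1}^\infty(-1)^r\cF\cL(\cG\cL)^{r-1}\cE,\qquad \rT(k):=k-\rM(k),\qquad D:=\det\rT.
\end{equation}
When needed, we write $\rM(k;\cL)$, $D(k;\cL)$.

\begin{lemma}\label{lm2}
Let $N\geqslant1$ and $0\leqslant j\leqslant N$. In $Q_\tau$ we have
\begin{equation*}
\big\|(\cF\cL_1\cG\cL_2\cdots\cG\cL_r\cE)^{(j)}\big\|\leqslant C^r\|\cL_1\|_N\cdots\|\cL_r\|_N
\end{equation*}
for all $\cL_1,\ldots,\cL_r\in\fM_N$. In particular, $\|\rM^{(j)}\|\leqslant C\|\cL\|_N$ if $\|\cL\|_N$ is small.
\end{lemma}

\begin{proof}
If $a+b=N$, then $\cG:Y_b\to X_a$ is bounded, since $a\geqslant1$ or $b\geqslant1$. Therefore $\|\cL'\cG\cL\|_N\leqslant C\|\cL'\|_N\|\cL\|_N$. The Leibniz rule gives at most $(r+1)^N$ terms of the form
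\begin{equation*}
\cF^{(j_0)}\mathcal T_1\cG^{(j_1)}\mathcal T_2\cdots\cG^{(j_{p-1})}\mathcal T_p\cE^{(j_p)},\qquad j_0+\ldots+j_p=j,\quad j_1,\ldots,j_{p-1}\geqslant1.
\end{equation*}
Here each $\mathcal T_i\in\fM_N$ is a product of consecutive perturbations separated by undifferentiated operators $\cG$. As $j_{i-1}+j_i\leqslant N$, it maps $X_{j_i}$ into $Y_{j_{i-1}}$. It remains to apply Lemma~\ref{lm1}.
\end{proof}

\begin{lemma}\label{lm3}
Let $\l_0\in\RR\setminus\sigma(\Op')$, $u\in\Dom(\Op)$ and $f:=(\Op-\l_0)u\in Y_j$, $j\geqslant1$. Then $u\in Y_{j-1}$.
\end{lemma}

\begin{proof}
Let $\Pi$ be the spectral projector of $\Op'$ for $(-\infty,\l_0)$. The function $(I-\Pi)u$ is a convolution of $f$ with an exponentially decaying kernel, so it lies in $Y_j$. On $\Ran\Pi$ the operator $\varkappa:=(\l_0-\Op')^{1/2}$ is bounded and boundedly invertible. The function
\begin{equation*}
v(t):=\Pi u(t)+\int_t^{\infty}\varkappa^{-1}\sin(\varkappa(s-t))\Pi f(s)\,ds
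\end{equation*}
solves $v''+\varkappa^2v=0$, and $v,v'\to0$ as $t\to+\infty$. Since $\|v'\|^2+\|\varkappa v\|^2$ is constant, $v=0$. Thus $\|\Pi u(t)\|\leqslant C\int_t^\infty\|f\|\,ds$, and similarly with the integral over $(-\infty,t)$. Summation gives $\Pi u\in Y_{j-1}$.
\end{proof}

\subsection{Eigenvalues and zeroes}

A function $f$ on a domain $Q$ is said to have \emph{order at least $m$} at $\kappa\in\overline Q$ if $f(k)=o(|k-\kappa|^{m-1})$ along some sequence in $Q\setminus\{\kappa\}$ converging to $\kappa$.

\begin{lemma}\label{lm4}
Let $\cL\in\fM_N$, $N\geqslant1$, and let $\|\cL\|_1$ be small. If $\kappa\in Q_\tau$, then $m_\cL(\L-\kappa^2)$ equals the order of the zero of $D$ at $\kappa$. If $\kappa\in\widehat Q_\tau\setminus Q_\tau$ and $1\leqslant m\leqslant\min\{m_\cL(\L-\kappa^2),N+1\}$, then $D$ has order at least $m$ at $\kappa$.
\end{lemma}

\begin{proof}
By (\ref{res}), for $k\in Q_\tau$ we have on $\Dom(\Op)$
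\begin{equation*}
\Op+\cL-\l=(\Op-\l)(I+\cG\cL)\big(I+(2k)^{-1}\cB\cE\cF\cL\big).
\end{equation*}
The second factor is invertible in $\Dom(\Op)$, because it is invertible in $X_0$ and $\cG\cL X_0\subset\Dom(\Op)$. The third factor differs from $I$ by a finite rank operator and has determinant $k^{-n}D(k)$. This is not identically zero since $\rM$ is small. The multiplicity of a holomorphic Fredholm family is not changed by invertible holomorphic factors, and for the third factor it is the order of the zero of the determinant \cite{GS}. This proves the first statement.

Now let $\kappa\in\widehat Q_\tau\setminus Q_\tau$, so that $\l_0:=\L-\kappa^2$ is real. We choose linearly independent $u_1,\ldots,u_m\in\Dom(\Op)$ with $(\Op+\cL-\l_0)u_j\in\operatorname{span}\{u_1,\ldots,u_{j-1}\}$. They are the columns of an operator $U:\CC^m\to\Dom(\Op)$ satisfying $(\Op+\cL)U=UA$, where $\det(A-\l)=(\l_0-\l)^m$. We fix a bounded operator $Z:X_1\to\CC^m$ with $ZU=I$.

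For $k\in Q_\tau$ we apply (\ref{res}) to $(\Op-\l)U=U(A-\l)-\cL U$. With $\alpha:=(2k)^{-1}\cF(U(A-\l)-\cL U)$ we get
\begin{equation*}
U=\cB\cG U(A-\l)+\cB\cE\alpha,\qquad 2\rT\alpha=(\cF U-\cF\cL\cB\cG U)(A-\l).
\end{equation*}
Hence
\begin{equation*}
\begin{pmatrix}Z\cB\cG U&Z\cB\cE\\ \frac12(\cF\cL\cB\cG U-\cF U)&\rT\end{pmatrix}
\begin{pmatrix}A-\l&0\\ \alpha&I\end{pmatrix}
=\begin{pmatrix}I&Z\cB\cE\\0&\rT\end{pmatrix}.
\end{equation*}
The last $n$ columns of the first matrix are uniformly bounded. Taking determinants, we obtain
\begin{equation}\label{Dest}
|D(k)|\leqslant C|\l-\l_0|^m\prod_{j=1}^m\big(\|\cG u_j\|_{X_1}+|\cF u_j|\big).
\end{equation}
Let $k\to\kappa$ in $Q_\tau$ so that $\l=\l_0\pm\iu y$, $y\to+0$. By Lemma~\ref{lm1}, each factor in the product is $O(y^{-1/2})$, and it is $O(1)$ if $u_j\in Y_0$.

If $\kappa=0$, then $y=|k|^2$ and (\ref{Dest}) gives $D=O(|k|^m)$. If $\kappa\ne0$, then $y$ is comparable to $|k-\kappa|$ and $\l_0\notin\sigma(\Op')$. Since $\cL u_j\in Y_N$, Lemma~\ref{lm3} and induction give $u_j\in Y_{N-j}$ for $j\leqslant N$. So at most one factor is unbounded, and $D=O(|k-\kappa|^{m-1/2})$.
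\end{proof}

\section{Zeroes of the determinant}\label{s5}

\subsection{Proof of Theorem~\ref{th1}}

For interior points the next lemma is a case of Ozaki's theorem \cite{Oz}.

\begin{lemma}\label{lm5}
Let $f$ be holomorphic in a bounded convex domain $Q$, and let $|f^{(q)}-c|\leqslant|c|/2$ in $Q$ for some $c\neq0$, $q\geqslant1$. Then there are no different points $\kappa_i\in\overline Q$ and integers $m_i\geqslant1$ with $\sum m_i=q+1$ such that $f$ has order at least $m_i$ at each $\kappa_i$.
\end{lemma}

\begin{proof}
Suppose that they exist. The functions $f,\ldots,f^{(q-1)}$ are Lipschitz and extend to $\overline Q$. By Taylor's formula, $f^{(j)}(\kappa_i)=0$ for $j<\min\{m_i,q\}$. Let $z_1,\ldots,z_q$ consist of $\kappa_1$ taken $m_1-1$ times and the other $\kappa_i$ taken $m_i$ times. The Hermite interpolation polynomial of $f$ with these nodes is zero. The Hermite--Genocchi formula then gives
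\begin{equation*}
f(k)=\prod_{l=1}^q(k-z_l)\int_\Sigma f^{(q)}(s_0k+s_1z_1+\ldots+s_qz_q)\,ds,\qquad k\in Q,
\end{equation*}
where $\Sigma$ is the simplex $\{s_l\geqslant0,\ \sum s_l=1\}$ with total measure $1/q!$. To justify it for boundary nodes, apply the formula to $f(k_*+r(k-k_*))$, $k_*\in Q$, and let $r\to1-0$ by dominated convergence. The modulus of the integral is at least $|c|/(2q!)$. Hence $|f(k)|\geqslant c'|k-\kappa_1|^{m_1-1}$ near $\kappa_1$ with $c'>0$, a contradiction.
\end{proof}

By Lemma~\ref{lm2}, $D^{(n)}=n!+O(\|\cL\|_n)$ uniformly in the convex domain $Q_\tau$. If $\cN_\tau(\cL)>n$, we can choose different $\kappa_i\in\widehat Q_\tau$ and $1\leqslant m_i\leqslant m_\cL(\L-\kappa_i^2)$ with $\sum m_i=n+1$. By Lemma~\ref{lm4} with $N=n$, the function $D$ has order at least $m_i$ at $\kappa_i$. For small $\|\cL\|_n$ this contradicts Lemma~\ref{lm5}. \qed

\subsection{Proof of Theorem~\ref{th2}}

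Here $\rM$ and $D$ correspond to the perturbation $\e\cL(\e)$. By Lemma~\ref{lm1}, the operators $\cE^{(j)}$, $\cF^{(j)}$, $\cG^{(j)}$ are Lipschitz in $k\in\widehat Q_\tau$ in the norms associated with $X_{j+1}$ and $Y_{j+1}$. Let $\cE_0$, $\cF_0$ be the values at $k=0$. Then $\rM_1=-\frac12\cF_0\cL_1\cE_0$, and
\begin{equation*}
\cF\cL_1\cE-\cF_0\cL_1\cE_0=(\cF-\cF_0)\cL_1\cE+\cF_0\cL_1(\cE-\cE_0)=O(|k|).
\end{equation*}
Therefore
\begin{equation}\label{M1}
\e^{-1}\rM(k)=\rM_1+O(\e+|k|).
\end{equation}
If $\L-k^2$ is an eigenvalue, then $D(k)=0$ by Lemma~\ref{lm4}. So $k=O(\e)$, and $k/\e$ is an eigenvalue of a matrix $\rM_1+O(\e)$. Since $\|(z-\rM_1)^{-1}\|\leqslant C|z-\mu_i|^{-\nu_i}$ near $\mu_i$, this proves (i).

Let $f_\e(z):=\e^{-n}D(\e z)$ and $\chi(z):=\det(z-\rM_1)$. By (\ref{M1}), $f_\e\to\chi$ uniformly on bounded subsets of $S_\tau$. For $\mu_i\in S_\tau$, statement (ii) follows from Rouch\'e's theorem and Lemma~\ref{lm4}. Let $\mu_i\in\p S_\tau$ and $\|\cL(\e)\|_{q_i}=O(1)$. By Lemma~\ref{lm2}, the derivatives of $\e^{-1}\rM(\e z)$ in $z$ of orders $1,\ldots,q_i$ are $O(\e)$. Hence $\p_z^{q_i}f_\e=\p_z^{q_i}\chi+O(\e)$, while $\p_z^{q_i}\chi(\mu_i)\neq0$. We now repeat the proof of Theorem~\ref{th1} for $f_\e$, with $q_i$ in place of $n$, in the intersection of $S_\tau$ with a small fixed disc centered at $\mu_i$. This proves (ii).

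Under the assumptions of (iii), substitution into (\ref{M}) gives $\rM=\sum_{r=1}^N\e^r\rM_{[r]}+O(\e^{N+1})$. Each $\rM_{[r]}$ is a finite linear combination of products from Lemma~\ref{lm2}, so its derivatives up to order $N$ are bounded in $Q_\tau$. Thus those of lower order have limits at $k=0$, and we let
\begin{equation}\label{Delta}
\Delta_\tau(z,\e):=\det\Big(z-\sum_{r=1}^N\sum_{j=0}^{N-r}\frac{\e^{r+j-1}z^j}{j!}\rM_{[r]}^{(j)}(0)\Big).
\end{equation}
Taylor's formula yields $f_\e=\Delta_\tau+O(\e^N)$ on bounded subsets of $\overline{S_\tau}$. We take $C$ larger than the constant in this estimate. Then all points $k/\e$ lie in the set described in (iii). This set shrinks to $\sigma(\rM_1)$, so $|\Delta_\tau|=C\e^N$ on its boundary. Rouch\'e's theorem and Lemma~\ref{lm4} give the count in each component with closure in $S_\tau$.

Finally, let $N=2$. We denote $A:=\frac12\cF_0\la t\cL_1\cE_0$ and $B:=\frac12\cF_0\cL_1\la t\cE_0$. Since $\cG(0)=\cG_\tau^0+\frac12(\la t\cE_0\cF_0+\cE_0\cF_0\la t)$, we have $\rM_{[1]}^{(1)}(0)=A+B$ and $\rM_{[2]}(0)=-\rM_{2,\tau}-B\rM_1-\rM_1A$. The matrix in (\ref{Delta}) is therefore
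\begin{equation*}
(I-\e B)(z-\rM_1+\e\rM_{2,\tau})(I-\e A)+O(\e^2).
\end{equation*}
After dividing $f_\e$ by the constant $\det(I-\e B)\det(I-\e A)$, the same argument applies with $\det(z-\rM_1+\e\rM_{2,\tau})$ in place of $\Delta_\tau$. \qed

\section{Infinitely many emerging eigenvalues}\label{s6}

\subsection{Proof of Theorem~\ref{th3}}

Statement (i) follows from (\ref{pot}) and Theorem~\ref{th1}. In proving (ii) we may assume that $h\leqslant\la t^{-n-1}$. Indeed, by Cauchy's condensation test the integral still diverges for $\min\{h,\la t^{-n-1}\}$. We take $\tau=1$ for an internal threshold and $\tau=0$ for the bottom. We shall use twice the fact that an isolated zero of a holomorphic map from $\CC^p$ to $\CC^p$ has positive Brouwer index. Hence every continuous map that is uniformly close enough to it on a small ball around this zero vanishes somewhere in the ball.

\paragraph{The determinant for integrable potentials.} Let $\xi>0$ be small, $\kappa:=-\iu\xi$, and $Q^\xi:=\{k\in\widehat Q_\tau:|k|>\xi/2\}$. For $V\in L_\infty(\Om)$ we put
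\begin{equation*}
|V|_j:=\int_\RR\min\{\la t,\xi^{-1}\}\la t^j\|V(\cdot,t)\|_{L_\infty(\om)}\,dt.
\end{equation*}
We write $\cF V_1\cG\cdots\cG V_r\cE$ as an integral over $t_1,\ldots,t_r$ and use (\ref{ker}). Each derivative in $k$ costs at most a factor $C\max_i\la{t_i}$. Thus for $k\in Q^\xi$ and $j\leqslant n+1$,
\begin{equation}\label{tame}
\big\|(\cF V_1\cG\cdots\cG V_r\cE)^{(j)}\big\|\leqslant C^r\sum_{i=1}^r|V_i|_j\prod_{l\ne i}|V_l|_0,
\end{equation}
with $C$ independent of $\xi$. So there is $c_0>0$, independent of $\xi$, such that for $|V|_0<c_0$ the series (\ref{M}) converges in $Q^\xi$ and $\|\rM\|<\d/2$. The function $D(\cdot;V)$ is holomorphic in the interior of $Q^\xi$ and is not identically zero. It is continuous in $V$ with respect to $|\cdot|_0$, uniformly in $Q^\xi$. If the support of $V$ is bounded in $t$, then $D$ has $n+1$ bounded derivatives.

Let $\Phi(t):\CC^n\to\fH$ and $\Phi^\sharp(t):\fH\to\CC^n$ be the kernels of $\sum_r(-\cG V)^r\cE$ and $\cF\sum_r(-V\cG)^r$. For small $c_0$ they differ from $e^{-k\la t}P$ by at most $\frac12$ in norm, again by (\ref{ker}).

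Each zero $k\in Q^\xi\cap Q_\tau$ of $D$ gives an eigenvalue. Indeed, let $\rT(k)a=0$, $a\neq0$, and $u:=\Phi a$. Then $Vu\in L_2$ and $\cF Vu=-2ka\ne0$. By (\ref{res}), $u=\cE a-\cG Vu=-(\Op-\l)^{-1}Vu$.

We call $V\in L_\infty(\Om)$ \emph{admissible} if its support is bounded in $t$, $|V|_0<c_0$, and
\begin{equation*}
D^{(j)}(\kappa;V)=0\quad\text{for }j<n,\qquad \adj\rT(\kappa;V)\neq0.
\end{equation*}
Here $\adj$ is the adjugate matrix, equal to $1$ for $n=1$.

\begin{lemma}\label{lm6}
For each small $\xi$ there exists an admissible potential supported in $\om\times[0,1]$ with $\|V\|_{L_\infty}=O(\xi)$.
\end{lemma}

\begin{proof}
Let $v(x')$ be the column with entries $\overline{\psi_j(x')}$. For $w\in L_\infty(\om)$ we have $PwP=\int_\om w\,vv^*dx'$. These matrices form a linear space, which is closed since it is finite-dimensional. So it contains $I$ and all matrices $v(x')v(x')^*$. By (A), the preimage of a hyperplane under $v$ is nowhere dense. Hence we can successively choose $n+1$ values $v_0,\ldots,v_n$ of $v$ such that any $n$ of them are linearly independent. Let
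\begin{equation*}
\rJ(\zeta):=\sum_{i=0}^n\zeta_iv_iv_i^*,\qquad\zeta\in\CC^{n+1}.
\end{equation*}

We argue as for the multiplicative inverse eigenvalue problem \cite{Fr}. The matrix $\rJ(\zeta)$ is nilpotent when the $n$ lower coefficients of its characteristic polynomial vanish. These are $n$ homogeneous equations in $n+1$ unknowns, so they have a solution $\zeta^*\neq0$.

All coordinates of a non-zero solution $\zeta$ are non-zero. Otherwise $\rJ(\zeta)=WZW^*$, where $W$ has linearly independent columns and $Z$ is diagonal and invertible. Then the eigenvalues of the invertible matrix $ZW^*W$ would be non-zero eigenvalues of $\rJ(\zeta)$. This has two consequences. First, $\operatorname{rank}\rJ(\zeta^*)\geqslant n+n-(n+1)=n-1$ by Sylvester's inequality, and so $\adj\rJ(\zeta^*)\neq0$. Second, the projective variety of solutions misses the hyperplane $\zeta_0=0$, and so it is finite. Thus $\zeta^*$ is an isolated solution in the plane $\zeta_0=\zeta_0^*$.

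For $\zeta$ in this plane near $\zeta^*$ we take $w_\zeta\in L_\infty(\om)$, affine in $\zeta$, with $Pw_\zeta P=-\iu I+\rJ(\zeta)$. Let $V_\zeta:=-2\xi\mathbf 1_{[0,1]}(t)w_\zeta(x')$. By (\ref{tame}), $\xi^{-1}\rT(\kappa)=-\rJ(\zeta)+O(\xi)$ and $\rM^{(j)}(\kappa)=O(\xi)$. Therefore, uniformly in $\zeta$,
\begin{equation*}
\xi^{j-n}D^{(j)}(\kappa;V_\zeta)\to\p_z^j\det(z-\rJ(\zeta))\big|_{z=0},\qquad\xi\to0,\quad j<n.
\end{equation*}
Hence the left hand sides have a common zero $\zeta(\xi)\to\zeta^*$. The potential $V_{\zeta(\xi)}$ is admissible for small $\xi$.
\end{proof}

We now fix $\xi$ so that $\xi^2<\eta$ and this potential, denoted by $V_0$, satisfies $|V_0|\leqslant\eta h/2$.

\begin{lemma}\label{lm7}
Let $V$ be admissible and $\eta'>0$. There exist an admissible $V'$ and a point $k'\in Q^\xi\cap Q_\tau$ such that $|V'-V|\leqslant\eta'h(|t|)$, $|k'-\kappa|<\eta'$ and $D(k';V')=0$.
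\end{lemma}

\begin{proof}
\emph{Step 1: linearization.} Let $V=0$ for $|t|>R_0\geqslant2$. By (\ref{M}), the derivative of $D(k;\cdot)$ at $V$ in a direction $\varphi(t)w(x')$ equals
\begin{equation*}
\int_\RR\varphi(t)\,\Xi(t,k)\,dt,\qquad\Xi(t,k):=\tfrac12\tr\big(\adj\rT(k)\,\Phi^\sharp(t)\,w\,\Phi(t)\big).
\end{equation*}
Let $K_0(k):=k$, and let $K_\alpha(k)$, $\alpha\geqslant1$, be the finitely many eigenvalues of $K(k)$ on $\Ran P_-$. Since $\Phi=\cE-\cG V\Phi$, formula (\ref{Gam}) shows that for $t>R_0$ the function $\Phi(t)$ is a linear combination of the $e^{-K_\alpha t}$ up to an exponentially decaying term. The same holds for $\Phi^\sharp$. In particular, $P\Phi(t)=e^{-kt}\mathrm C(k)$ and $\Phi^\sharp(t)P=e^{-kt}\mathrm C^\sharp(k)$. Thus
\begin{equation}\label{Xi}
\Xi(t,k)=b(k)e^{-2kt}+\sum_{(\alpha,\beta)\ne(0,0)}b_{\alpha\beta}(k)e^{-(K_\alpha+K_\beta)t}+O(e^{-ct}),\qquad t>R_0,
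\end{equation}
where $b=\frac12\tr(\mathrm C\,\adj\rT\,\mathrm C^\sharp PwP)$. This identity can be differentiated $n$ times in $k$. At $k=\kappa$, the numbers $K_\alpha+K_\beta$ in the sum are purely imaginary and differ from $2\kappa$.

The matrices $\mathrm C(\kappa)$, $\mathrm C^\sharp(\kappa)$ differ from $I$ by at most $\frac12$ and so are invertible. The matrix $\adj\rT(\kappa)$ has rank one. Hence $b(\kappa)=\int_\om w\,\psi\overline{\tilde\psi}\,dx'$ for some non-zero $\psi,\tilde\psi\in\Ran P$. By (A) we can fix $w\in L_\infty(\om)$ with $b(\kappa)\neq0$.

\emph{Step 2: control of the lower derivatives.} The coefficient of $e^{-2\kappa t}$ in $\Xi^{(j)}(t,\kappa)$ is a polynomial in $t$ of degree exactly $j$. A non-trivial exponential polynomial with imaginary exponents does not tend to zero. So the functions $\Xi^{(j)}(\cdot,\kappa)$, $j<n$, are linearly independent on $(R_0,\infty)$. We choose bounded functions $\varphi_0,\ldots,\varphi_{n-1}$ with compact supports in this interval such that $\int\varphi_i\,\Xi^{(j)}(t,\kappa)\,dt=\d_{ij}$. For small $a\in\CC^n$ let
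\begin{equation*}
V^a:=V+\sum_{i=0}^{n-1}a_i\varphi_iw,\qquad J(a):=\big(D^{(j)}(\kappa;V^a)\big)_{j<n}.
\end{equation*}
The map $J$ is holomorphic, $J(0)=0$ and $J'(0)=I$. For large $t$, expansion (\ref{Xi}) holds for $V^a$ uniformly in $a$. We denote the corresponding function by $\Xi_a$ and its coefficient $b(\kappa)$ by $b_a$. This coefficient is holomorphic in $a$, and $b_0\neq0$.

\emph{Step 3: control of the $n$-th derivative.} For large $R$ we choose $R'$ with $I_R:=\int_R^{R'}t^nh\,dt\geqslant R$. This is where the divergence of the integral is used. Let
\begin{equation*}
\phi_R(t):=I_R^{-1}e^{2\kappa t}h(t)\mathbf 1_{[R,R']}(t),\qquad W_R:=\phi_Rw.
\end{equation*}
Then $|W_R|\leqslant Ch/R$, $|W_R|_n\leqslant C$, and $|W_R|_j\leqslant C/R$ for $j<n$. We substitute $V^a+\theta W_R$, with $\theta\in\CC$ bounded, into (\ref{M}) and use (\ref{tame}) as $R\to\infty$. For $j<n$, the increment of $\rM^{(j)}$ caused by $\theta W_R$ tends to zero, and so does its linear part. For $j=n$ the increment is bounded. Its part of degree at least two in $W_R$ tends to zero, since each term in its estimate contains a factor $|W_R|_0$. The function $D^{(n)}$ is a polynomial in $k,\rM,\ldots,\rM^{(n)}$ and is affine in $\rM^{(n)}$. Hence its increment at $\kappa$ is
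\begin{equation*}
\theta\int_\RR\phi_R(t)\,\Xi_a^{(n)}(t,\kappa)\,dt+o(1).
\end{equation*}
By (\ref{Xi}), the last integral consists of $(-2)^nb_a$, a term $O(1/R)$, and bounded multiples of
\begin{equation*}
I_R^{-1}\int_R^{R'}t^nh(t)e^{\iu\nu t}dt
\end{equation*}
with finitely many real $\nu\neq0$. Since $h$ is monotone, integration by parts bounds each of these by $C(R^nh(R)+\int_R^\infty t^{n-1}h\,dt)=O(1/R)$. So the map $J_R(a,\theta):=(D^{(j)}(\kappa;V^a+\theta W_R))_{j\leqslant n}$ converges locally uniformly to
\begin{equation*}
J_\infty(a,\theta):=\big(J(a),\ D^{(n)}(\kappa;V^a)+(-2)^nb_a\theta\big).
\end{equation*}
As $b_0\ne0$, the holomorphic map $J_\infty$ has a non-degenerate zero $(0,\theta_*)$.

\emph{Step 4: the new zero.} We fix a small closed ball centered at $(0,\theta_*)$ and then a large $R$. We replace the last component of $J_R$ by
\begin{equation*}
\frac{n!}{(k'-\kappa)^n}\Big(D(k')-\sum_{j<n}\frac{D^{(j)}(\kappa)}{j!}(k'-\kappa)^j\Big),\qquad D=D(\cdot;V^a+\theta W_R).
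\end{equation*}
As $k'\to\kappa$ in $Q_\tau$, the modified map converges to $J_R$ uniformly in the ball. So for $k'$ close to $\kappa$ it has a zero $(a,\theta)$ there. For $V':=V^a+\theta W_R$ we get $D^{(j)}(\kappa;V')=0$, $j<n$, and $D(k';V')=0$. If the ball is small and $R$ is large, then $\sup|V'-V|/h$ and $|V'-V|_0$ are as small as we wish. In particular, $|V'|_0<c_0$ and $\adj\rT(\kappa;V')\neq0$.
\end{proof}

Starting from $V_0$, we apply Lemma~\ref{lm7} repeatedly with $\eta'=\eta_l$, $l=1,2,\ldots$. We get admissible potentials $V_l$ and zeroes $k_l\to\kappa$ of $D(\cdot;V_l)$. After step $l$ we choose a closed disc in $Q^\xi\cap Q_\tau$ centered at $k_l$, disjoint from the earlier discs, on whose boundary $D(\cdot;V_l)\neq0$. By Rouch\'e's theorem, $D(\cdot;V)$ has a zero in this disc whenever $|V-V_l|_0$ is small enough. Since $h$ is integrable, we can choose the subsequent numbers $\eta_{l+1},\eta_{l+2},\ldots$ so small that this applies to $V:=\lim V_l$. We also require $\sum\eta_l<\eta/2$ and $|V|_0<c_0$. Then $|V|\leqslant\eta h$, and $D(\cdot;V)$ has a zero in every disc. These zeroes converge to $\kappa$. They give infinitely many non-real eigenvalues converging to $\L+\xi^2$. \qed

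\subsection{Proof of Theorem~\ref{th4}}

We take $\Theta$ supported in $[0,\infty)$ and denote the Laplace transform by a hat. Let $\RE k>0$, $\IM k\ne0$ and $(k-\e\hat\Theta(k))a=0$, $a\ne0$. The function $u:=2\e(\Op-\l)^{-1}\Theta a$ satisfies $u(0)=a$, so it is an eigenfunction of $\Op+\e\cL$.

The function
\begin{equation*}
g(k):=\exp\big(-(1+k^2)^{1/4}-(1+k^2)^{-1/4}\big)
\end{equation*}
is holomorphic and non-zero for $\RE k>0$ and for $|k|<1$, and it is positive on $\iu(-1,1)$. It belongs to the Hardy space $H^2$ of the right half-plane, and its boundary value is a Schwartz function. By the Paley--Wiener theorem, it is the Laplace transform of a Schwartz function supported in $[0,\infty)$.

Let $\|\phi\|^2:=\int_0^\infty\la t^{2n+1}|\phi|^2dt$. Given $\phi$ with $\|\phi\|<\infty$, we define $\Theta$ by
\begin{equation*}
\hat\Theta:=-\iu gI+g\sum_{j=1}^{n-1}E_{j,j+1}+\hat\phi\,E_{n,1},
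\end{equation*}
where $E_{i,j}$ are the matrix units. Then $\det(k-\e\hat\Theta)=(k+\iu\e g)^n-\e^ng^{n-1}\hat\phi$. For $0<\xi<1$ we let $\e(\xi):=\xi/g(-\iu\xi)>0$. For $\e=\e(\xi)$ the determinant vanishes exactly when
\begin{equation}\label{int}
\hat\phi(k)=\Psi_\xi(k):=\frac{(k+\iu\e(\xi)g(k))^n}{\e(\xi)^ng(k)^{n-1}}.
\end{equation}
The function $\Psi_\xi$ has a zero of order at least $n$ at $-\iu\xi$.

We construct $\phi$ as a limit of bounded compactly supported functions, starting from $\phi=0$. At each stage $\phi$ obeys finitely many conditions of two kinds:
\begin{itemize}
\item[(a)] $\hat\phi$ has a zero of order at least $n$ at $0$ and at certain points $-\iu\xi_1,\ldots,-\iu\xi_p$;
\item[(b)] $\hat\phi(k')=\Psi_{\xi_j}(k')$ for certain pairs $(k',j)$ with $\RE k'>0$.
\end{itemize}
These conditions are given by linear functionals continuous in $\|\cdot\|$. Let $\mathcal D$ be the space of bounded compactly supported functions on $[0,\infty)$ annihilated by all of them.

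Let $\kappa$ be one of the points in (a). We claim that there exist $\phi_0,\ldots,\phi_{n-1}\in\mathcal D$ of arbitrarily small norm such that
\begin{equation}\label{dual}
\hat\phi_r^{(n+s)}(\kappa)=\d_{rs},\qquad 0\leqslant r,s<n.
\end{equation}
Suppose that a non-trivial combination of the functionals $\ell_s(f):=\hat f^{(n+s)}(\kappa)$ is bounded on $\mathcal D$. After adding a combination of the functionals from (a) and (b), it becomes bounded on all bounded compactly supported functions. It is then the integration against a function of modulus at least $ct^n$ for large $t$. This is impossible, since $\int^\infty t^{2n}t^{-2n-1}dt=\infty$. Therefore $\{(f,\ell_0(f),\ldots,\ell_{n-1}(f)):f\in\mathcal D\}$ is dense in $\overline{\mathcal D}\oplus\CC^n$. This gives (\ref{dual}) approximately, and then exactly after passing to linear combinations.

A condition of kind (b) with any given $j$ can be added by an arbitrarily small change of $\phi$. Indeed, take $\kappa=-\iu\xi_j$ and a new point $k'$ close to $\kappa$, and replace $\phi$ by $\phi+c\phi_0$, where $c:=(\Psi_{\xi_j}-\hat\phi)(k')/\hat\phi_0(k')$. As $k'\to\kappa$, the number $c$ tends to $(\Psi_{\xi_j}-\hat\phi)^{(n)}(\kappa)$, which does not depend on $\phi_0$.

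A new point $-\iu\xi$, arbitrarily close to zero, can be added to (a) in the same way. Take $\kappa=0$ and require that $k^{-n}(\hat\phi+\sum_rc_r\hat\phi_r)$ have a zero of order at least $n$ at $-\iu\xi$. This is a linear system for the $c_r$. By (\ref{dual}), as $\xi\to0$ it converges to a non-degenerate diagonal system. The solution of the latter is $c_r=-\hat\phi^{(n+r)}(0)$, which does not depend on the $\phi_r$.

We alternate the two operations so that $\xi_j\to0$, each index $j$ receives a sequence of points $k'\to-\iu\xi_j$, and the norms of the changes are summable. The limit $\phi$ has finite norm and satisfies (\ref{int}) at all these points. It remains to put $\e_j:=\e(\xi_j)$. \qed

\begin{thebibliography}{99}

\bibitem{BHSW} J. Behrndt, M. Holzmann, P. Siegl, N. Weber, Weak coupling for Schr\"odinger operators with complex potentials, arXiv:2512.01941.

\bibitem{BGS} R. Blankenbecler, M. L. Goldberger, B. Simon, The bound states of weakly coupled long-range one-dimensional quantum Hamiltonians, Ann. Phys. 108 (1977), 69--78.

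\bibitem{Bo} S. B\"ogli, Schr\"odinger operator with non-zero accumulation points of complex eigenvalues, Comm. Math. Phys. 352 (2017); arXiv:1605.09356.

\bibitem{BFV} A. Borichev, R. Frank, A. Volberg, Counting eigenvalues of Schr\"odinger operators with fast decaying complex potentials, arXiv:1811.05591.

\bibitem{BZ20} D. I. Borisov, D. A. Zezyulin, Sequences of closely spaced resonances and eigenvalues for bipartite complex potentials, Appl. Math. Lett. 100 (2020), 106049.

\bibitem{BZ23} D. I. Borisov, D. A. Zezyulin, Eigenvalues bifurcating from the continuum in two-dimensional potentials generating non-Hermitian gauge fields, arXiv:2310.12549.

\bibitem{BZZ} D. I. Borisov, D. A. Zezyulin, M. Znojil, Bifurcations of thresholds in essential spectra of elliptic operators under localized non-Hermitian perturbations, Stud. Appl. Math. 146 (2021); arXiv:2007.02258.

\bibitem{Cu} J.-C. Cuenin, Schr\"odinger operators with complex sparse potentials, Comm. Math. Phys. 392 (2022); arXiv:2102.12706.

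\bibitem{FLS} R. L. Frank, A. Laptev, O. Safronov, On the number of eigenvalues of Schr\"odinger operators with complex potentials, J. London Math. Soc. 94 (2016); arXiv:1601.03122.

\bibitem{Fr} S. Friedland, Inverse eigenvalue problems, Linear Algebra Appl. 17 (1977), 15--51.

\bibitem{Ga1} R. R. Gadyl'shin, Local perturbations of the Schr\"odinger operator on the axis, Theor. Math. Phys. 132 (2002), 976--982.

\bibitem{Ga2} R. R. Gadyl'shin, Local perturbations of quantum waveguides, Theor. Math. Phys. 145 (2005), 1678--1690.

\bibitem{GS} I. C. Gohberg, E. I. Sigal, An operator generalization of the logarithmic residue theorem and the theorem of Rouch\'e, Math. USSR Sb. 13 (1971), 603--625.

\bibitem{Ho} L. H\"ormander, The Analysis of Linear Partial Differential Operators III, Springer, 1985.

\bibitem{Kl} M. Klaus, On the bound state of Schr\"odinger operators in one dimension, Ann. Phys. 108 (1977), 288--300.

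\bibitem{Oz} S. Ozaki, On the theory of multivalent functions, Sci. Rep. Tokyo Bunrika Daigaku A 2 (1935), 167--188.

\bibitem{Pa} B. S. Pavlov, On a non-selfadjoint Schr\"odinger operator II, Problems of Mathematical Physics 2, Leningrad Univ., 1967 (in Russian).

\bibitem{Si} B. Simon, The bound state of weakly coupled Schr\"odinger operators in one and two dimensions, Ann. Phys. 97 (1976), 279--288.

\end{thebibliography}

\end{document}
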